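\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathcal{BP}_k^n}
\newcommand{\dovr}{d_{\rm ovr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[The quotient inequality for the Radon transform]
{A short proof of the quotient inequality for the Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannopoulos, Koldobsky and Zvavitch estimated the integral of a function $f$
over a star body $K$ by the largest quotient of the Radon transforms of $f$ and
of a second function $g$. The constant involves the outer volume ratio distance
from $K$ to the generalized $k$-intersection bodies. We give a short
self-contained proof with the same constant. After a dilation of $g$, the
inequality follows from the fact that one auxiliary function is non-negative
inside a certain body and non-positive outside it. The lemma of Milman and
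Pajor, on which the earlier proof rests, is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Busemann and Petty \cite{BP} asked whether, of two origin-symmetric convex
bodies in $\R^n$, the one with uniformly smaller central hyperplane sections
must have smaller volume. This is true precisely when $n\le 4$; the books
\cite{G,K1} describe the solution. The comparison does hold in all dimensions up
to an absolute constant, as a consequence of the solution of Bourgain's slicing
problem by Klartag and Lehec \cite{KLe}.

Both questions have been studied for measures with arbitrary densities. Zvavitch
\cite{Zv} showed that the Busemann-Petty problem has the same answer for every
even, continuous, strictly positive density. In the isomorphic version, however,
the best constant for general densities is of order $\sqrt n$ \cite{KZ1,KZ2}, and
so is the best constant in the slicing inequality \cite{K2,KK,KLi}. Koldobsky
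\cite{K2} showed that, for an individual body $K$ and sections of codimension
$k$, the slicing constant is controlled by the outer volume ratio distance
$$
\dovr(K,\BP)=\inf\left\{\left(|D|/|K|\right)^{1/n}:\ K\subset D,\ D\in\BP\right\}.
$$
Here $\BP$ is the class of generalized $k$-intersection bodies, recalled in
Section~\ref{sec:main}, and $|\cdot|$ is Lebesgue measure in the relevant
dimension.

Giannopoulos, Koldobsky and Zvavitch \cite[Theorem 1]{GKZ1} gathered slicing,
comparison and mean value inequalities into the following statement, in which
$Gr_{n-k}$ is the set of linear subspaces of $\R^n$ of dimension $n-k$. Our
purpose is to simplify its proof.

\begin{theorem}\label{th:main}
Fix an integer $0<k<n$ and star bodies $K,L\subset\R^n$. If $f:K\to[0,\infty)$
and $g:L\to[0,\infty)$ are continuous and $\|g\|_\infty=g(0)=1$, then
\begin{equation}\label{eq:main}
\frac{\int_K f}{\left(\int_L g\right)^{\frac{n-k}n}|K|^{\frac kn}}
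\le \frac n{n-k}\left(\dovr(K,\BP)\right)^k
\max_{H\in Gr_{n-k}}\frac{\int_{K\cap H}f}{\int_{L\cap H}g}.
\end{equation}
\end{theorem}

The proof in \cite{GKZ1} follows that of the comparison theorem of Koldobsky,
Paouris and Zvavitch \cite[Theorem 1]{KPZ}. It is reproduced in the survey
\cite[Section 4.3]{GKZ2}, and we know of no other. One integrates over
$Gr_{n-k}$ to compare $\int_K\|x\|_D^{-k}f$ with $\int_L\|x\|_D^{-k}g$, where
$K\subset D\in\BP$, and then estimates these two integrals separately. The main
step is the estimate of the second one. It is quoted from a lemma of Milman and
Pajor \cite[Lemma 2.1]{MP} on the monotonicity of normalized moments, which has
to be extended from convex bodies to star bodies for this purpose.

We do not estimate either integral. Denote the maximum in \eqref{eq:main} by $M$.
The inequality is invariant under dilations of $g$ alone, so one may assume that
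$\int_L g=|D|$, and the fractional powers disappear. The function
$$f+M(\chi_D-g)$$
then has the same integral as $f$, its Radon transform is at most that of
$M\chi_D$, and it is non-negative in $D$ and non-positive outside $D$. These
three facts and the definition of $\BP$ give the theorem. Only polar coordinates
are used along the way.

Integration against the measure that defines $D$ goes back to Lutwak \cite{L} and
Zhang \cite{Z}, and we share this step with \cite{KPZ,GKZ1}. The use of a change
of sign across the boundary of a body comes from an elementary lemma of Zvavitch
\cite{Zv}; see also Koldobsky and Ma \cite{KM}. Comparing a bounded function with
an indicator of the same mass is the classical bathtub principle, which also lies
behind the Milman-Pajor lemma. What we add is the observation that, after the
dilation, a single sign condition takes care of $f$ and $g$ together.

The proof is given in Section~\ref{sec:main}. In Section~\ref{sec:borel} we note
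that it does not depend on continuity, on the shape of $K$ and $L$, or on the
value $g(0)$.

\begin{theorem}\label{th:borel}
Fix an integer $0<k<n$ and bounded Borel sets $K,L\subset\R^n$ with $|K|>0$. Let
$f:K\to[0,\infty)$ and $g:L\to[0,\infty)$ be bounded Borel functions such that
$\|g\|_\infty\le1$ and $\int_L g>0$. If $M\ge0$ and
$\int_{K\cap H}f\le M\int_{L\cap H}g$ for all $H\in Gr_{n-k}$, then
$$
\int_K f\le\frac n{n-k}\,M\left(\dovr(K,\BP)\right)^k|K|^{\frac kn}
\Big(\int_L g\Big)^{\frac{n-k}n}.
$$
\end{theorem}

In Section~\ref{sec:appl} we recover the other two quotient inequalities for
sections in \cite{GKZ1}, one of them with a better constant.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

A \emph{star body} is a set $A=\{x\in\R^n:\|x\|_A\le1\}$ whose Minkowski
functional $\|\cdot\|_A$ is continuous, positively homogeneous of degree one and
positive away from the origin. We write $\chi_A$ for the indicator of $A$. An
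origin-symmetric star body $D$ belongs to Zhang's class $\BP$ of
\emph{generalized $k$-intersection bodies} \cite{Z} when some finite non-negative
Borel measure $\nu_D$ on $Gr_{n-k}$ satisfies
\begin{equation}\label{eq:def}
\int_{S^{n-1}}\|\theta\|_D^{-k}\,\psi(\theta)\,d\theta
=\int_{Gr_{n-k}}\Big(\int_{S^{n-1}\cap H}\psi\Big)\,d\nu_D(H)
\end{equation}
for all $\psi\in C(S^{n-1})$. This is the definition used in \cite{GKZ1}.

Let us rewrite it in $\R^n$. If $\varphi$ is continuous on a star body $A$ and
vanishes outside $A$, then
$$
\psi(\theta)=\int_0^\infty r^{n-k-1}\varphi(r\theta)\,dr
$$
is continuous on $S^{n-1}$, as the substitution $r=s/\|\theta\|_A$ shows. By polar
coordinates in $\R^n$ and in $H$, for this $\psi$ the identity \eqref{eq:def}
reads
\begin{equation}\label{eq:space}
\int_{\R^n}\|x\|_D^{-k}\varphi(x)\,dx
=\int_{Gr_{n-k}}\Big(\int_H\varphi\Big)\,d\nu_D(H).
\end{equation}
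By linearity, \eqref{eq:space} also holds for finite sums of such functions. For
$\varphi=\chi_D$ we have $\psi=\|\cdot\|_D^{k-n}/(n-k)$, so
\begin{equation}\label{eq:const}
\int_{Gr_{n-k}}|D\cap H|\,d\nu_D(H)
=\frac1{n-k}\int_{S^{n-1}}\|\theta\|_D^{-n}\,d\theta=\frac n{n-k}\,|D|.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Extend $f$ and $g$ by zero to $\R^n$, and let $M$ be the maximum in
\eqref{eq:main}. By the definition of $\dovr$, we have to show that
\begin{equation}\label{eq:goal}
\int_{\R^n} f\le\frac n{n-k}\,M\,|D|^{\frac kn}
\Big(\int_{\R^n} g\Big)^{\frac{n-k}n}
\end{equation}
whenever $K\subset D\in\BP$. Replacing $L$ by $tL$ and $g$ by $g(\cdot/t)$, where
$t>0$, multiplies the last factor by $t^{n-k}$ and divides $M$ by $t^{n-k}$. We
may therefore assume that $\int_{\R^n} g=|D|$. Put
$$\varphi=f+M(\chi_D-g).$$
Then $\int_{\R^n}\varphi=\int_{\R^n} f$, and $\int_H\varphi\le M|D\cap H|$ for
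every $H\in Gr_{n-k}$, by the choice of $M$. In $D$ we have
$\varphi=f+M(1-g)\ge0$ and $\|x\|_D\le1$, while outside $D$ we have
$\varphi=-Mg\le0$ and $\|x\|_D>1$. Hence $\varphi(x)\le\|x\|_D^{-k}\varphi(x)$ for
all $x\ne0$, and \eqref{eq:space} and \eqref{eq:const} give
$$
\int_{\R^n}f\le\int_{\R^n}\|x\|_D^{-k}\varphi(x)\,dx
\le M\int_{Gr_{n-k}}|D\cap H|\,d\nu_D(H)=\frac n{n-k}\,M\,|D|.
$$
This is \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{th:borel}}\label{sec:borel}

Consider the bounded Borel functions $\psi$ on $S^{n-1}$ for which
$H\mapsto\int_{S^{n-1}\cap H}\psi$ is Borel and \eqref{eq:def} holds. This class
contains $C(S^{n-1})$. By dominated convergence, it is closed under pointwise
limits of uniformly bounded sequences, so it contains every bounded Borel
function. Consequently, \eqref{eq:space} holds for every bounded Borel function
$\varphi$ with bounded support.

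The proof of \eqref{eq:goal} now applies with the given number $M$, which is
replaced by $t^{k-n}M$ when $g$ is dilated. It is enough to have $g\le1$ almost
everywhere, because the inequality $\varphi(x)\le\|x\|_D^{-k}\varphi(x)$ is
integrated only over $\R^n$. Taking the infimum over $D$ completes the proof.
\qed

\section{Applications}\label{sec:appl}

\subsection{The outer volume ratio}
Let ${\rm ovr}(K)$ be the infimum of $(|\mathcal E|/|K|)^{1/n}$ over the
origin-symmetric ellipsoids $\mathcal E$ containing $K$. Under the assumptions of
Theorem~\ref{th:borel},
\begin{equation}\label{eq:ovr}
\int_K f\le\frac n{n-k}\,M\,{\rm ovr}(K)^k\,|K|^{\frac kn}
\Big(\int_L g\Big)^{\frac{n-k}n}.
\end{equation}
Indeed, fix $\mathcal E\supset K$. A volume preserving linear map, applied to all
the sets and functions, multiplies the integrals of $f$ and $g$ over each
subspace by the same factor. Thus we may assume that $\mathcal E$ is a Euclidean
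ball. By uniqueness of the rotation invariant probability measure on the sphere,
a ball satisfies \eqref{eq:def} with a multiple of the Haar measure on
$Gr_{n-k}$. Apply \eqref{eq:goal} with $D=\mathcal E$ and take the infimum over
$\mathcal E$.

Since $\frac n{n-k}\le k+1\le2^k$, inequality \eqref{eq:ovr} gives
\cite[Theorem 2]{GKZ1}, which has a factor $C^k$ with an unspecified absolute
constant $C$ in place of $\frac n{n-k}$. That result was obtained by a separate
argument, using the Blaschke-Petkantschin formula and the inequalities of
Busemann-Straus and Grinberg, Dann-Paouris-Pivovarov, and B\'ar\'any-F\"uredi.

\subsection{The case of volume}
In the proof of Theorem~\ref{th:main} we discarded the integral of
$(\|x\|_D^{-k}-1)\varphi(x)$. This function is non-negative, and on $K$ it is at
least $(\|x\|_K^{-k}-1)f(x)$. For $f=\chi_K$ the discarded integral is therefore
at least $\frac k{n-k}|K|$, by polar coordinates. Keeping it turns the left-hand
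side of \eqref{eq:goal} into $\frac n{n-k}|K|$. With $g=\chi_L$ we obtain
\cite[Theorem 4]{GKZ1}: for all star bodies $K$ and $L$,
$$
\left(\frac{|K|}{|L|}\right)^{\frac{n-k}n}
\le\left(\dovr(K,\BP)\right)^k\max_{H\in Gr_{n-k}}\frac{|K\cap H|}{|L\cap H|}.
$$

\subsection{Sharpness of the constant}
For general $f$ the factor $\frac n{n-k}$ cannot be lowered. As in \cite{KM}, one
sees this by concentrating $f$ near the boundary. Let $K=L\in\BP$, $g\equiv1$ and
$f(x)=\|x\|_K^p$ with $p>0$. The left-hand side of \eqref{eq:main} equals
$\frac n{n+p}$, the distance equals $1$, and the maximum equals
$\frac{n-k}{n-k+p}$. The ratio of the left-hand side to the maximum tends to
$\frac n{n-k}$ as $p\to\infty$.

\end{document}
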